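# A short proof of the local bias formula for R-estimators under measurement errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurečková, Koul, Navrátil and Picek found the local limit distribution of the R-estimator in a linear model with mismeasured regressors. We prove their theorem without a contiguity criterion and without the asymptotic linearity of rank statistics. The tool is an elementary inequality: a symmetric function of the errors hardly changes under a centered shift if its partial derivative is small in quadratic mean. It allows us to replace Jaeckel's dispersion by a smooth sum of independent terms, which is then expanded by Taylor's formula.

*Keywords:* exchangeability; Jaeckel dispersion; local asymptotic bias; measurement error; R-estimate

## 1. Introduction

Noise in the regressors pulls the least squares slope towards zero; see Fuller [3] and Carroll et al. [2]. Rank tests of no regression keep their level under such noise [15], but the R-estimators of Jurečková [10] and Jaeckel [8] become biased. Jurečková, Koul, Navrátil and Picek [13] computed this bias for slopes of order $n^{-1/2}$. It turns out to be the same for all score functions and all distributions of the model errors. The question is also treated in Navrátil's thesis [16].

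The proof in [13] goes through the linear rank statistic. It represents this statistic as a sum of independent variables and verifies the contiguity criterion of Oosterhoff and van Zwet [17], separately for random and fixed regressors. It then proves asymptotic linearity, using bounded approximations of the scores and a lemma of [9], and returns from the gradient to the dispersion by the argument of Heiler and Willers [6]. Asymptotic linearity remains the basis of recent work on related models [12, 14]. One could also deduce the theorem from the classical representation of R-estimators [6, 10] and Le Cam's third lemma, but that representation itself rests on asymptotic linearity.

We bypass the rank statistic. Subtract from Jaeckel's dispersion a smooth sum $\sum_i\rho(z_i)$, chosen so that the two have almost the same partial derivatives at the vector of errors. The difference is a symmetric function, and one inequality (Lemma 3.1) shows that it is almost unaffected by centered shifts. What remains is Taylor's formula for $\rho$. Everything needed about ranks is proved below. Beyond textbook analysis and probability, we quote only the standard lemma on the convergence of convex functions, which [13] also uses.

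Several ingredients are classical. Lemma 3.2 and the second moment calculation for exchangeable scores are due to Hájek [4], [5, Chapter V]. Applying the Cauchy–Schwarz inequality to a likelihood ratio is the usual second moment form of Le Cam's contiguity argument. Jurečková [11] established the correspondence between R- and M-estimators that guides our choice of $\rho$, and $L_2$ approximation of scores is used in [9, 13]. The final minimization follows Pollard [18] and Hjort and Pollard [7]. Our contribution is the direct comparison of the two criteria through Lemma 3.1.

## 2. Model and preliminaries

We observe
$$
Y_{ni}^*=\beta_0+\mathbf x_{ni}^\top\boldsymbol\beta+e_i+u_i,\qquad \mathbf w_{ni}=\mathbf x_{ni}+\mathbf v_{ni},\qquad i=1,\dots,n, \tag{2.1}
$$
where $\boldsymbol\beta\in\mathbb R^p$. The families $(e_i)$, $(u_i)$, $(\mathbf x_{ni})$, $(\mathbf v_{ni})$ are mutually independent. The model errors $e_i$ are i.i.d., and so are the response errors $u_i$. Put $\varepsilon_i=e_i+u_i$ and $\boldsymbol\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)^\top$.

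For nondecreasing scores $a_n(1),\dots,a_n(n)$ with sum zero, and $\mathbf z\in\mathbb R^n$ with ordered coordinates $z_{(1)}\le\dots\le z_{(n)}$, let
$$
D_n(\mathbf z)=\sum_{i=1}^n a_n(i)z_{(i)}=\max_\pi\sum_{i=1}^n a_n(\pi(i))z_i ,
$$
where $\pi$ runs over all permutations. This function is nonnegative, convex, Lipschitz and symmetric in its coordinates. Adding a constant to all coordinates does not change it. At a point without ties, $\partial_iD_n(\mathbf z)$ is the score of the rank of $z_i$. The R-estimator $\widehat{\boldsymbol\beta}_n$ is any measurable minimizer of Jaeckel's dispersion
$$
\mathcal D_n(\mathbf b)=D_n\bigl(Y_{n1}^*-\mathbf w_{n1}^\top\mathbf b,\dots,Y_{nn}^*-\mathbf w_{nn}^\top\mathbf b\bigr).
$$

Write $\mathbf Q_n=n^{-1}\sum_i(\mathbf x_{ni}-\bar{\mathbf x}_n)(\mathbf x_{ni}-\bar{\mathbf x}_n)^\top$, and define $\mathbf V_n$ in the same way from the $\mathbf v_{ni}$. We denote the Euclidean norm by $\|\cdot\|$ and put $\|\xi\|_2=(\mathbb E\xi^2)^{1/2}$. The assumptions are the following.

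**(A)** The function $\varphi$ on $(0,1)$ is nondecreasing and square-integrable, and $\varphi(1-t)=-\varphi(t)$. The scores are either $a_n(i)=\varphi(i/(n+1))$ or $a_n(i)=\mathbb E\varphi(U_{n:i})$, where the $U_{n:i}$ are uniform order statistics.

**(F)** The $e_i$ have an absolutely continuous density $f$, and there are $K<\infty$ and $\delta>0$ such that
$$
\int_{\mathbb R}\frac{f'(x-t)^2}{f(x)}\,dx\le K\qquad\text{for }|t|\le\delta .
$$
Here $0/0=0$ and $c/0=\infty$ for $c>0$.

**(V)** For each $n$ the $\mathbf v_{ni}$ are i.i.d., $\sup_n\mathbb E\|\mathbf v_{n1}\|^3<\infty$, and $\mathbb E\mathbf V_n\to\mathbf V$.

**(X)** For a positive definite matrix $\mathbf Q$, one of the following holds:

- the $\mathbf x_{ni}$ are nonrandom, $\mathbf Q_n\to\mathbf Q$, and $n^{-1/2}\max_i\|\mathbf x_{ni}-\bar{\mathbf x}_n\|\to0$;
- for each $n$ the $\mathbf x_{ni}$ are i.i.d., $\sup_n\mathbb E\|\mathbf x_{n1}\|^3<\infty$, and $\mathbb E\mathbf Q_n\to\mathbf Q$.

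The density $m(z)=\mathbb Ef(z-u_1)$ of $\varepsilon_1$ is absolutely continuous, with $m'(z)=\mathbb Ef'(z-u_1)$ a.e. The Cauchy–Schwarz inequality gives $m'(z)^2\le m(z)\,\mathbb E[(f'^2/f)(z-u_1)]$, so the Fisher information $\mathcal I(m)=\int m'^2/m$ is at most $K$. Let $M$ be the distribution function of $\varepsilon_1$, and set
$$
\psi=\varphi\circ M,\qquad \gamma_m=-\int\psi(z)m'(z)\,dz,\qquad A_m^2(\varphi)=\gamma_m^{-2}\int_0^1\varphi^2(t)\,dt .
$$
As is implicit in [13], we require $\gamma_m\ne0$, so that $A_m^2(\varphi)$ is defined.

**Theorem 2.1.** *Suppose that (A), (F), (V) and (X) hold, and that the true slope is $\boldsymbol\beta_n=n^{-1/2}\boldsymbol\beta^0$ with $\boldsymbol\beta^0\in\mathbb R^p$ fixed. Then*
$$
n^{1/2}(\widehat{\boldsymbol\beta}_n-\boldsymbol\beta_n)\xrightarrow{\mathcal D}\mathcal N_p\bigl(\mathbf B,\,(\mathbf Q+\mathbf V)^{-1}A_m^2(\varphi)\bigr),\qquad \mathbf B=-(\mathbf Q+\mathbf V)^{-1}\mathbf V\boldsymbol\beta^0 . \tag{2.2}
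$$

This contains Theorem 2.1 of [13]. Condition (A) is their (A.1), and (F) follows from their (F.1) and the case $j=2$ of (F.2). Conditions (V) and (X) follow from their (V.3), (X.1) and (X.2). That the $\mathbf v_{ni}$ and the random $\mathbf x_{ni}$ are i.i.d. is part of their setting, as specified in step (1) of their Section 3. We do not need densities for the measurement errors, nor the case $j=3$ of (F.2).

## 3. Proof of Theorem 2.1

The proof has three steps:

1. an inequality for symmetric functions under centered shifts;
2. the quadratic expansion of $D_n$, by comparison with a smooth sum;
3. minimization of the resulting quadratic function.

We call $\mathbf d\in\mathbb R^n$ *centered* if $\sum_id_i=0$.

### 3.1. Symmetric functions under centered shifts

**Lemma 3.1.** *Let $n\ge2$, and let $G:\mathbb R^n\to\mathbb R$ be Lipschitz and symmetric in its coordinates. Under (F), every centered $\mathbf d$ with $\max_i|d_i|\le\delta$ satisfies*
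$$
\mathbb E\,|G(\boldsymbol\varepsilon+\mathbf d)-G(\boldsymbol\varepsilon)|\le\sqrt2\,\|\mathbf d\|\exp\bigl(K\|\mathbf d\|^2/2\bigr)\,\|\partial_1G(\boldsymbol\varepsilon)\|_2 . \tag{3.1}
$$

*Proof.* The function $H=\sum_id_i\,\partial_iG$ is bounded and defined a.e. Since $\boldsymbol\varepsilon$ has a density,
$$
G(\boldsymbol\varepsilon+\mathbf d)-G(\boldsymbol\varepsilon)=\int_0^1H(\boldsymbol\varepsilon+s\mathbf d)\,ds\qquad\text{a.s.} \tag{3.2}
$$
The variables $\xi_i=\partial_iG(\boldsymbol\varepsilon)$ are exchangeable, and $\sum_{i\ne j}d_id_j=-\|\mathbf d\|^2$. Therefore
$$
\mathbb EH(\boldsymbol\varepsilon)^2=\|\mathbf d\|^2(\mathbb E\xi_1^2-\mathbb E\xi_1\xi_2)\le2\|\mathbf d\|^2\,\mathbb E\xi_1^2 . \tag{3.3}
$$

For $|t|\le\delta$, the identity $f(x-t)-f(x)=-t\int_0^1f'(x-st)\,ds$ and (F) give
$$
\int\frac{(f(x-t)-f(x))^2}{f(x)}\,dx\le Kt^2 .
$$
In particular, $f(\cdot-t)$ vanishes a.e. on $\{f=0\}$. Hence, for $0\le s\le1$, the law of $(e_i+sd_i)_{i\le n}$ has likelihood ratio $L_s=\prod_if(e_i-sd_i)/f(e_i)$ with respect to the law of $(e_i)_{i\le n}$, and $\mathbb EL_s^2\le\prod_i(1+Kd_i^2)$. The $u_i$ are independent of the $e_i$, so the Cauchy–Schwarz inequality yields
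$$
\mathbb E|H(\boldsymbol\varepsilon+s\mathbf d)|=\mathbb E\bigl[L_s|H(\boldsymbol\varepsilon)|\bigr]\le\exp\bigl(K\|\mathbf d\|^2/2\bigr)\,\|H(\boldsymbol\varepsilon)\|_2 . \tag{3.4}
$$
Combining (3.2)–(3.4) proves the lemma. ∎

### 3.2. Quadratic expansion of the Jaeckel dispersion

We need one fact about ranks, due to Hájek (see [5, Section V.1]). Let $R_{n1}$ be the rank of $\varepsilon_1$ among $\varepsilon_1,\dots,\varepsilon_n$.

**Lemma 3.2.** *Under (A) and (F), $\|a_n(R_{n1})-\psi(\varepsilon_1)\|_2\to0$.*

*Proof.* First let $a_n(i)=\varphi(i/(n+1))$. By the strong law, $R_{n1}/(n+1)$ converges a.s. to the uniform variable $M(\varepsilon_1)$. Since $\varphi$ has at most countably many discontinuities, $a_n(R_{n1})\to\psi(\varepsilon_1)$ a.s.

Attach to $i/(n+1)$ the interval of length $1/(n+1)$ on its right if $a_n(i)\ge0$, and on its left otherwise. By monotonicity these intervals do not overlap, and $\varphi^2\ge a_n(i)^2$ on the $i$th one. Thus
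$$
\mathbb Ea_n(R_{n1})^2=\frac1n\sum_{i=1}^na_n(i)^2\le\frac{n+1}{n}\int_0^1\varphi^2=\frac{n+1}n\,\mathbb E\psi(\varepsilon_1)^2 .
$$
Fatou's lemma, applied to $2a_n(R_{n1})^2+2\psi(\varepsilon_1)^2-(a_n(R_{n1})-\psi(\varepsilon_1))^2\ge0$, gives the claim.

For the second choice of scores, $a_n(R_{n1})=\mathbb E[\psi(\varepsilon_1)\mid R_{n1}]$. This is the best $L_2$ approximation of $\psi(\varepsilon_1)$ by a function of $R_{n1}$, so its error is no larger than for the first choice. ∎

**Lemma 3.3.** *Assume (A) and (F). Let $\mathbf d=\mathbf d_n\in\mathbb R^n$ be nonrandom and centered, with $\|\mathbf d\|\le C$ and $\max_i|d_i|\to0$. Then*
$$
D_n(\boldsymbol\varepsilon+\mathbf d)-D_n(\boldsymbol\varepsilon)=\sum_{i=1}^nd_i\psi(\varepsilon_i)+\frac{\gamma_m}2\|\mathbf d\|^2+o_p(1). \tag{3.5}
$$

*Proof.* Fix $\eta>0$. Choose a smooth, compactly supported $g$ with $\|g(\varepsilon_1)-\psi(\varepsilon_1)\|_2\le\eta$, and let $\rho$ be a primitive of $g$. The function
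$$
G_n(\mathbf z)=D_n(\mathbf z)-\sum_{i=1}^n\rho(z_i)
$$
is Lipschitz and symmetric, and $\partial_1G_n(\boldsymbol\varepsilon)=a_n(R_{n1})-g(\varepsilon_1)$ a.s. The remainder in (3.5) is the sum of
$$
\begin{aligned}
T_1&=G_n(\boldsymbol\varepsilon+\mathbf d)-G_n(\boldsymbol\varepsilon),\\
T_2&=\sum_i\bigl[\rho(\varepsilon_i+d_i)-\rho(\varepsilon_i)-d_ig(\varepsilon_i)-\tfrac12d_i^2\,\mathbb Eg'(\varepsilon_1)\bigr],\\
T_3&=\sum_id_i\bigl(g(\varepsilon_i)-\psi(\varepsilon_i)\bigr),\\
T_4&=\tfrac12\|\mathbf d\|^2\bigl(\mathbb Eg'(\varepsilon_1)-\gamma_m\bigr).
\end{aligned}
$$
Lemmas 3.1 and 3.2 give $\limsup_n\mathbb E|T_1|\le\sqrt2\,C\exp(KC^2/2)\,\eta$. Taylor's formula and the variance of $\sum_id_i^2g'(\varepsilon_i)$ give
$$
\mathbb E|T_2|\le\tfrac16\sup|g''|\sum_i|d_i|^3+\tfrac12\sup|g'|\Bigl(\sum_id_i^4\Bigr)^{1/2}\to0 .
$$
Since $\mathbf d$ is centered, $T_3$ has mean zero, and so $\|T_3\|_2\le C\eta$. Finally, integration by parts shows that $\mathbb Eg'(\varepsilon_1)-\gamma_m=\int(\psi-g)m'$. By the Cauchy–Schwarz inequality, $|T_4|\le\frac12C^2\,\mathcal I(m)^{1/2}\eta$.

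As $\eta$ is arbitrary, the remainder tends to zero in $L_1$. ∎

### 3.3. Asymptotic distribution and bias

Let $\mathbf X_n$ and $\mathbf W_n$ be the $n\times p$ matrices with rows $n^{-1/2}(\mathbf x_{ni}-\bar{\mathbf x}_n)^\top$ and $n^{-1/2}(\mathbf w_{ni}-\bar{\mathbf w}_n)^\top$. Let $\mu_n$ be the largest norm of any of these rows, and put $\boldsymbol\Sigma=\mathbf Q+\mathbf V$. Conditions (V) and (X) imply that, in probability,
$$
\mathbf X_n^\top\mathbf X_n\to\mathbf Q,\qquad\mathbf W_n^\top\mathbf X_n\to\mathbf Q,\qquad\mathbf W_n^\top\mathbf W_n\to\boldsymbol\Sigma,\qquad\mu_n\to0 . \tag{3.6}
$$
Indeed, the bound on third moments gives $\mathbb P(\max_i\|\mathbf v_{ni}\|>\eta n^{1/2})=O(n^{-1/2})$ for each $\eta>0$. It also gives $\mathbf V_n\to\mathbf V$ in probability, by the weak law for uniformly integrable arrays with i.i.d. entries in each row. The same applies to random $\mathbf x_{ni}$. Each cross term $n^{-1}\sum_i(x_{nij}-\bar x_{nj})v_{nik}$ has second moment $n^{-1}\,\mathbb E(\mathbf Q_n)_{jj}\operatorname{Var}(v_{n1k})\to0$.

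Every subsequence has a further subsequence along which (3.6) holds a.s., and the regressors are independent of $\boldsymbol\varepsilon$. By conditioning on the regressors and using bounded convergence, it therefore suffices to prove (2.2) for nonrandom $\mathbf X_n,\mathbf W_n$ satisfying (3.6). For such matrices, Lindeberg's theorem gives
$$
\mathbf Z_n:=\mathbf W_n^\top\bigl(\psi(\varepsilon_1),\dots,\psi(\varepsilon_n)\bigr)^\top\xrightarrow{\mathcal D}\mathcal N_p\Bigl(\mathbf 0,\ \boldsymbol\Sigma\int_0^1\varphi^2\Bigr). \tag{3.7}
$$

Because $D_n$ is unchanged by a common shift of its arguments,
$$
\mathcal D_n(n^{-1/2}\mathbf t)=D_n(\boldsymbol\varepsilon+\mathbf X_n\boldsymbol\beta^0-\mathbf W_n\mathbf t),\qquad\mathbf t\in\mathbb R^p .
$$
Apply Lemma 3.3 to $\mathbf d=\mathbf X_n\boldsymbol\beta^0-\mathbf W_n\mathbf t$ and to $\mathbf d=\mathbf X_n\boldsymbol\beta^0$, and subtract. By (3.6),
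$$
\Lambda_n(\mathbf t):=\mathcal D_n(n^{-1/2}\mathbf t)-\mathcal D_n(\mathbf 0)=\frac{\gamma_m}2\mathbf t^\top\boldsymbol\Sigma\mathbf t-\mathbf t^\top(\mathbf Z_n+\gamma_m\mathbf Q\boldsymbol\beta^0)+r_n(\mathbf t), \tag{3.8}
$$
where $r_n(\mathbf t)=o_p(1)$ for each fixed $\mathbf t$.

We now use the convexity lemma [1, 18]: *if random convex functions on $\mathbb R^p$ converge in probability at each point to a finite nonrandom function, then the limit is convex and the convergence is uniform on compact sets, in probability.* It applies to $\frac{\gamma_m}2\mathbf t^\top\boldsymbol\Sigma\mathbf t+r_n(\mathbf t)$, which differs from $\Lambda_n$ by a linear function. Hence the nonzero constant $\gamma_m$ is positive, and $r_n\to0$ uniformly on compact sets, in probability.

Put $\mathbf t_n=\boldsymbol\Sigma^{-1}(\mathbf Q\boldsymbol\beta^0+\gamma_m^{-1}\mathbf Z_n)$, which is $O_p(1)$ by (3.7). Then
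$$
\Lambda_n(\mathbf t)-\Lambda_n(\mathbf t_n)=\frac{\gamma_m}2(\mathbf t-\mathbf t_n)^\top\boldsymbol\Sigma(\mathbf t-\mathbf t_n)+r_n(\mathbf t)-r_n(\mathbf t_n).
$$
For each $\eta>0$, with probability tending to one, this difference is positive on the whole sphere $\|\mathbf t-\mathbf t_n\|=\eta$. By convexity, every minimizer of $\Lambda_n$ then lies inside the sphere. Thus $n^{1/2}\widehat{\boldsymbol\beta}_n=\mathbf t_n+o_p(1)$, that is,
$$
n^{1/2}(\widehat{\boldsymbol\beta}_n-\boldsymbol\beta_n)=-\boldsymbol\Sigma^{-1}\mathbf V\boldsymbol\beta^0+\gamma_m^{-1}\boldsymbol\Sigma^{-1}\mathbf Z_n+o_p(1).
$$
Together with (3.7), this proves Theorem 2.1. ∎

## 4. Complements

The two observations below are not needed for Theorem 2.1.

### 4.1. Interpretation of the bias

Up to a term free of $\mathbf d$, the main part of (3.5) is $\frac{\gamma_m}2\sum_i\bigl(d_i+\psi(\varepsilon_i)/\gamma_m\bigr)^2$. Locally, the R-estimator therefore behaves like the least squares estimator in a model with errors $\psi(\varepsilon_i)/\gamma_m$. The score function and the error distribution enter only through these errors, which have mean zero. This explains why $\mathbf B$ is exactly the least squares attenuation bias.

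### 4.2. Finite Fisher information is enough

Theorem 2.1 remains true if (F) is replaced by the weaker condition that $\varepsilon_1$ has an absolutely continuous density $m$ with $\mathcal I(m)<\infty$. In particular, the result does not depend on our convention about the zeros of $f$. Only (3.4) has to be modified, by a truncation in the spirit of [17].

The function $\sigma=\sqrt m$ is locally absolutely continuous, with $\int\sigma'^2=\mathcal I(m)/4$. Put
$$
\kappa_t(x)=\int_0^1|\sigma'(x+st)|\,ds,\qquad N_t=\{x:0<\sigma(x)<2|t|\kappa_t(x)\}.
$$
As $t\to0$, we have $\kappa_t\to|\sigma'|$ in $L_2(dx)$, and so the indicator of $N_t$ tends to zero locally in measure. Hence
$$
\mathbb P(\varepsilon_1\in N_t)\le4t^2\int_{N_t}\kappa_t^2=o(t^2).
$$
For $\mathbf d$ as in Lemma 3.3, the event $\Omega_n=\{\varepsilon_i\notin N_{d_i}\text{ for all }i\le n\}$ therefore has probability tending to one.

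Let $0\le s\le1$. If $\sigma(x)>0$ and $x\notin N_t$, then $\sigma(x+st)\ge\sigma(x)-|t|\kappa_t(x)\ge\sigma(x)/2$. On the event $\{\varepsilon_i\notin N_{d_i}\}$, the variable $\varepsilon_i+sd_i$ thus has a subdensity bounded by $q_i=\min\{m(\cdot-sd_i),4m\}$. Since $\int q_i\le1$ and $\sqrt{q_i}+\sigma\le3\sigma$,
$$
\int\frac{q_i^2}m\le1+\int\frac{(q_i-m)^2}m\le1+9\int\bigl(\sigma(x-sd_i)-\sigma(x)\bigr)^2dx\le1+\tfrac94\mathcal I(m)\,d_i^2 .
$$
By the Cauchy–Schwarz inequality, $\mathbb E\bigl[\mathbb 1_{\Omega_n}|H(\boldsymbol\varepsilon+s\mathbf d)|\bigr]$ is at most the right-hand side of (3.4) with $K=\frac94\mathcal I(m)$. Thus (3.1) holds with the factor $\mathbb 1_{\Omega_n}$ inside the expectation. This suffices for (3.5), and Section 3.3 is unchanged.
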